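\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\by}[1]{\xrightarrow{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Minimum Degree Theorem for Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given two $n$-vertex graphs $X$ and $Y$, the friends-and-strangers graph $\FS(X,Y)$ describes how the vertices of $Y$, placed on the vertices of $X$, can be rearranged by swapping $Y$-adjacent pairs across edges of $X$. Using Wilson's theorem on sliding puzzles, Bangachev proved that $\FS(X,Y)$ is connected if both minimum degrees exceed $n/2$ and $2\min(\delta(X),\delta(Y))+3\max(\delta(X),\delta(Y))\ge 3n$. We prove this from first principles, with one pigeonhole count and a few explicit sequences of at most six swaps. The proof also bounds the diameter by $81(n-1)$. Separately, we use similar counting to give a short proof of Mawhinney's extension of the theorem to all connected $X$ and $Y$.
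\end{abstract}

\section{Introduction}

\subsection{Background}

The following definition is due to Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs on $n$ vertices. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has a vertex for each bijection $\sigma:V(X)\to V(Y)$. It joins $\sigma$ to $(u,v)\circ\sigma$ whenever
\begin{itemize}
\item $u$ and $v$ are adjacent in $Y$, and
\item $\sigma^{-1}(u)$ and $\sigma^{-1}(v)$ are adjacent in $X$.
\end{itemize}
A step along such an edge is a \emph{friendly swap}.
\end{definition}

We call the vertices of $X$ \emph{positions}, the vertices of $Y$ \emph{people}, and neighbors in $Y$ \emph{friends}. A bijection stands one person on each position, and two friends may trade places when they stand next to each other. Thus $\FS(X,Y)$ is connected exactly when every arrangement can be reached from every other.

Connectivity has been studied for particular graphs such as stars \cite{Wilson}, paths and cycles \cite{DK}, for random graphs \cite{ADK}, and under conditions on the minimum degrees $\delta(X)$ and $\delta(Y)$ \cite{ADK,B,LYZZ,M}. This paper concerns the last setting.

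\subsection{Main Results}

\subsubsection{Dense Graphs}

The starting point is a question of Alon, Defant, and Kravitz.

\begin{problem}[\cite{ADK}]
Determine the least $d_n$ for which $\delta(X),\delta(Y)\ge d_n$ forces $\FS(X,Y)$ to be connected.
\end{problem}

They showed that $d_n\ge 3n/5-2$ and conjectured that $d_n=3n/5+O(1)$. Bangachev confirmed this with the following theorem, which he stated for $n\ge 6$.

\begin{theorem}[{\cite[Theorem 1.4]{B}}]\label{main}
Let $X$ and $Y$ be $n$-vertex graphs such that
\begin{itemize}
\item $\delta(X)>n/2$ and $\delta(Y)>n/2$,
\item $2\min(\delta(X),\delta(Y))+3\max(\delta(X),\delta(Y))\ge 3n$.
\end{itemize}
Then $\FS(X,Y)$ is connected.
\end{theorem}

The proof in \cite{B} uses Wilson's theorem \cite{Wilson} and a variant of it from \cite{DK}. To apply them, it classifies the components and cut vertices of induced subgraphs of $Y$, and it runs through that classification twice. Our main contribution is the proof in Section 3, which needs neither theorem and no structural analysis.

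We keep Bangachev's plan: to exchange two people $u$ and $v$, bring a common friend of theirs to a position adjacent to both. Much of his work goes into finding a common friend of $u$ and $v$ who is already a friend of someone on such a position. We avoid this by showing that such a position can be handed from one friend to the next (Lemma \ref{handover}). Two handovers then suffice. The short sequences that open our proof of the lemma, and the sequence in its Case I, come from \cite[Section 4.4]{B}. Our count of five neighborhoods replaces the estimates in that section. Similar counts with four neighborhoods appear in \cite[Section 6.3]{B} and \cite[Section 4]{AL}.

Since the proof is constructive, it gives an explicit form of the linear diameter bound first proved by Mawhinney \cite{M}.

\begin{corollary}\label{diam}
Under the hypotheses of Theorem \ref{main}, the diameter of $\FS(X,Y)$ is at most $81(n-1)$.
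\end{corollary}

\subsubsection{Connected Graphs}

Bangachev conjectured that the first hypothesis of Theorem \ref{main} can be weakened to connectivity \cite[Conjecture 8.1]{B}. Mawhinney recently proved this.

\begin{theorem}[\cite{M}]\label{conn}
If $X$ and $Y$ are connected $n$-vertex graphs and
\[2\min(\delta(X),\delta(Y))+3\max(\delta(X),\delta(Y))\ge 3n,\]
then $\FS(X,Y)$ is connected.
\end{theorem}

Mawhinney's argument is a case analysis that also gives the sharp order of the diameter. Lai, You, Zhang, and Zhao \cite{LYZZ} then lowered $3n$ to the optimal $3n-1$. Their route passes through a result on double stars, which again rests on Wilson's theorem. In Section 4 we give a short elementary proof of Theorem \ref{conn}, without these refinements. That section is not needed for Theorem \ref{main}.

\section{Preliminaries}

\subsection{Terminology and Notation}

We write $N(x)$ and $N[x]=N(x)\cup\{x\}$ for the open and closed neighborhoods of a vertex $x$ in its own graph. When a bijection $\sigma$ is given and $p$ is a person:
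\begin{itemize}
\item $p'=\sigma^{-1}(p)$ is the position of $p$ under $\sigma$. This name stays with the position when $p$ moves away.
\item $M(p)=\sigma(N(p'))$ is the set of people standing next to $p$, and $M[p]=M(p)\cup\{p\}$.
\end{itemize}
So $M(p)$ and $N(p)$ are both sets of people, of sizes at least $\delta(X)$ and $\delta(Y)$ respectively.

As in \cite{B}, the friendly swap of $p$ and $q$ is written $pq$, sequences of swaps are read from left to right, and $\rev(\Sigma)$ is the sequence $\Sigma$ in reverse order. Following \cite{ADK}, we call $u$ and $v$ \emph{exchangeable} from $\sigma$ if friendly swaps lead from $\sigma$ to $(u,v)\circ\sigma$.

\subsection{Related Results on Friends-and-Strangers Graphs}

We need only two standard facts \cite{DK,ADK}.

\begin{proposition}\label{sym}
The graphs $\FS(X,Y)$ and $\FS(Y,X)$ are isomorphic.
\end{proposition}
\begin{proof}
The map $\sigma\mapsto\sigma^{-1}$ is an isomorphism.
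\end{proof}

\begin{proposition}\label{exch}
If $X$ is connected and, from every bijection, any two people on adjacent positions are exchangeable, then $\FS(X,Y)$ is connected.
\end{proposition}
\begin{proof}
The transpositions along the edges of a connected graph generate all permutations of its vertices.
\end{proof}

\section{Dense Graphs: Theorem \ref{main}}

\subsection{Beginning of the Proof}

By Proposition \ref{sym}, we may assume that $\delta(X)\le\delta(Y)$, so that
\begin{equation}\label{deg}
2\delta(X)+3\delta(Y)\ge 3n.
\end{equation}
Both minimum degrees exceed $n/2$. Hence, in either graph, any two vertices $x,y$ satisfy
\begin{equation}\label{meet}
|N(x)\cap N(y)|\ge 1\qquad\text{and}\qquad |N[x]\cap N[y]|\ge 3.
\end{equation}
In particular, $X$ is connected. Fix a bijection $\sigma$ and two people $u,v$ whose positions $u',v'$ are adjacent. By Proposition \ref{exch}, it is enough to exchange $u$ and $v$. Let
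\[A=N(u')\cap N(v'),\qquad B=N(u)\cap N(v).\]
Here $A$ is a set of positions and $B$ is a set of people, and both are nonempty by \eqref{meet}. A \emph{move} is a friendly swap that involves neither $u$ nor $v$. Our aim is to bring a member of $B$ into $A$ by moves.

\subsection{Main Lemma}

\begin{lemma}\label{handover}
Consider any bijection with $u$ at $u'$ and $v$ at $v'$. Suppose that $q$ stands in $A$ and that $w\notin\{u,v\}$ is a friend of $q$. Then at most six moves bring either $w$ or a member of $B$ into $A$.
\end{lemma}

\begin{proof}
Primes and the sets $M[\,\cdot\,]$ refer to this bijection. We may assume that $w'\notin A$ and $q\notin B$. By \eqref{meet}, the set
\[P=(M[q]\cap M[w])\setminus\{u,v\}\]
is nonempty. If $q'$ and $w'$ are adjacent, the move $wq$ takes $w$ to $q'\in A$. If they are not, but some $t\in P$ is a friend of $w$, the moves $wt,wq$ do so. We therefore assume that $q'$ and $w'$ are not adjacent, so $q,w\notin P$, and that $P$ contains no friend of $w$.

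Choose $h\in P$, taking a friend of $q$ if $P$ contains one. Put
\[r=\begin{cases}w&\text{if $h$ is a friend of $q$,}\\ q&\text{otherwise.}\end{cases}\]
In both cases, \emph{$P$ is disjoint from $N[w]$ and from $N[r]$.} We may also assume that \emph{$r$ and $h$ are not both in $B$.} Indeed, if $r=q$ then $r\notin B$, while if $r=w$ and $h\in B$ then the move $qh$ finishes the proof.

Now consider the five sets
\[M[q],\quad M[w],\quad N[w],\quad N[r],\quad N[h],\]
counting $N[w]$ twice if $r=w$. By \eqref{deg}, their sizes add up to at least $3n+5$. The set $M[w]$ misses $u$ or $v$ because $w'\notin A$, and so does one of $N[r]$ and $N[h]$. Thus $u$ and $v$ contribute at most $8$ to the sum, and the other $n-2$ people contribute at least
\[3n+5-8=3(n-2)+3.\]
Among these people, a member of $P$ lies in at most three of the sets. Anyone else misses $M[q]$ or $M[w]$, and so lies in at most four. Hence at least three of them lie in exactly four sets, namely in $N[w]$, $N[r]$, $N[h]$ and one of $M[q]$, $M[w]$. We can therefore choose distinct people
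\[f,g\in (N[w]\cap N[r]\cap N[h])\setminus\{u,v\}\]
who are both in $M[w]$ or both in $M[q]$. Since $h\notin N[w]$, they differ from $h$ and $w$ and are friends of both.

It remains to take $w$ to $q'$ along the path $w',h',q'$. Each word below lists the occupants of $q',h',w',f',g'$ in this order.

\medskip\noindent
\textbf{Case I:} $f,g\in M[w]$. Then $f,g\ne q$, the positions $f'$ and $g'$ are adjacent to $w'$, and we perform
\[qhwfg\by{wf}qhfwg\by{fh}qfhwg\by{hg}qfgwh\by{wg}qfwgh\by{wf}qwfgh\by{wq}wqfgh.\]

\noindent
\textbf{Case II:} $f,g\in M[q]$. Suppose first that $h$ is not a friend of $q$. Then $f,g\neq q$, and $f$ is a friend of $r=q$. The positions $f'$ and $g'$ are adjacent to $q'$, and we perform
\[qhwfg\by{qf}fhwqg\by{fh}hfwqg\by{hg}gfwqh\by{wf}gwfqh\by{wg}wgfqh.\]
If $h$ is a friend of $q$, name $f$ and $g$ so that $g\ne q$. Leaving $f'$ out of the words, we perform
\[qhwg\by{qh}hqwg\by{hg}gqwh\by{wq}gwqh\by{wg}wgqh.\qedhere\]
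\end{proof}

\subsection{Endgame}

Let $q$ be a person standing in $A$ under $\sigma$, and let $b\in B$. By \eqref{meet}, some $w\notin\{u,v\}$ lies in $N[q]\cap N[b]$. Apply Lemma \ref{handover} to $q$ and $w$, unless they coincide. If no member of $B$ is then in $A$, the person $w$ is, and we apply the lemma to $w$ and $b$. We obtain a sequence $\Sigma$ of at most $12$ moves that brings some $z\in B$ into $A$.

Now $z,u,v$ stand on a triangle of $X$, so the swaps $zu,zv,zu$ exchange $u$ and $v$ and return $z$ to its place. As $\Sigma$ never touches $u'$ or $v'$, it can still be undone. Thus
\[\Sigma,\ zu,\ zv,\ zu,\ \rev(\Sigma)\]
leads from $\sigma$ to $(u,v)\circ\sigma$. This proves Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{diam}]
The sequence above has at most $27$ swaps. Every permutation of $V(X)$ is a product of at most $n-1$ transpositions. By \eqref{meet}, each of these is a product of at most three transpositions along edges of $X$.
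\end{proof}

\section{Connected Graphs: Theorem \ref{conn}}

Throughout this section we assume \eqref{deg}, as Proposition \ref{sym} allows, but not \eqref{meet}. We will show that joining two positions at distance two does not change the components of $\FS(X,Y)$. We use repeatedly that three mutual friends standing on a three-vertex path can be permuted at will.

\subsection{Four-Cycles}

\begin{lemma}\label{square}
Let $U$ be a set of four people who induce a four-cycle in $Y$. Suppose that under $\sigma$ they stand, in any order, on a four-cycle of $X$ with at most one chord. Then the $24$ bijections obtained from $\sigma$ by permuting $U$ lie in one component of $\FS(X,Y)$.
\end{lemma}

\begin{proof}
For a person $s$, let $i(s)=|M(s)\cap U|$ and $j(s)=|N(s)\cap U|$. By \eqref{deg},
\[\sum_{s\in V(Y)}\bigl(2i(s)+3j(s)\bigr)\ge 8\delta(X)+12\delta(Y)\ge 12n.\]
The terms with $s\in U$ are at most $12$, and some are smaller. So $2i(s)+3j(s)>12$ for some $s\notin U$. Then $i(s),j(s)\ge1$, and one of them is at least $3$. From here on we use only the edges of the two four-cycles and the edges at $s$ and $s'$, so by Proposition \ref{sym} we may assume $j(s)\ge3$. Thus $s$ stands next to a position $c$ of the cycle and is a friend of three people $x,y,z\in U$, which we name so that $xy,yz\in E(Y)$. Let $t$ be the fourth member of $U$.

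In each of the $24$ arrangements, a position of the cycle and its two neighbors on the cycle hold three people who form a path in $Y$. At most two swaps bring any one of the three to the middle position. So $t$ can always be moved around the cycle to the position opposite $c$. It remains to connect the six arrangements of $x,y,z$ on the path centered at $c$.

Reading along this path, the swaps $xy$ and $yz$ connect the three arrangements in which $x$ precedes $z$, and also the three in which $z$ precedes $x$. Starting from the order $y,x,z$, perform $xs$, reverse the mutual friends $y,s,z$, and perform $xs$ again. The result is $z,x,y$, which links the two triples.
\end{proof}

\subsection{Main Lemma}

\begin{lemma}\label{two}
If $u$ and $v$ are friends whose positions under $\sigma$ are at distance two in $X$, then they are exchangeable from $\sigma$.
\end{lemma}

\begin{proof}
Let $P=M(u)\cap M(v)$, which is nonempty. If $P$ contains a common friend of $u$ and $v$, we have three mutual friends on a path and are done. Assume it does not. Choose $h\in P$, taking a friend of $u$ or of $v$ if possible. The sizes of
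\[M(u),\quad M(v),\quad N(u),\quad N(v),\quad N(h)\]
add up to at least $3n$. Since $h$ has at most one friend in $\{u,v\}$, the people $u,v,h$ together contribute at most $6$. The other $n-3$ people contribute at least $3(n-3)+3$, and nobody lies in all five sets. Hence we can pick three of them who each lie in exactly four.

\medskip\noindent
\textbf{Case I:} None of the three is in $P$. Then all three are friends of $u$, $v$, and $h$, and each lies in $M(u)$ or $M(v)$. By symmetry, assume that two of them, $f$ and $g$, lie in $M(u)$. The swaps $uf,fh,hg,ug$ put $f$ at $h'$ and return $u$ to $u'$. Reverse the mutual friends $u,f,v$, and then undo the four swaps with $v$ in the role of $u$, that is, perform $vg,hg,fh,vf$. This exchanges $u$ and $v$.

\medskip\noindent
\textbf{Case II:} One of the three, say $t$, is in $P$. Then $t$ is a friend of $h$ and of exactly one of $u,v$. By its choice, $h$ is also a friend of exactly one of $u,v$, say of $u$. If $t$ is a friend of $v$, then $u,h,t,v$ induce a four-cycle in $Y$ and stand on the cycle $u',h',v',t'$, so Lemma \ref{square} applies. If $t$ is a friend of $u$, perform $uh,uv$. The mutual friends $h,t,u$ now stand on the path $u',t',v'$. Reverse them and perform $uv,uh$. This exchanges $u$ and $v$.
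\end{proof}

\subsection{Endgame}

We finish with the edge-adding principle of \cite[Proposition 2.8]{ADK}. If $X$ is not complete, then, being connected, it has two positions at distance two. Join them. By Lemma \ref{two}, every new edge of the friends-and-strangers graph joins two bijections that were already in the same component. The new $X$ is still connected and satisfies \eqref{deg}, so we may repeat until $X=K_n$. Finally, $\FS(K_n,Y)\cong\FS(Y,K_n)$ is connected by Proposition \ref{exch}, because $Y$ is connected. This proves Theorem \ref{conn}.\qed

\section{Future Work}

If $3n$ is lowered to the optimal $3n-1$ of \cite{LYZZ}, the counts in Lemmas \ref{handover} and \ref{two} guarantee only two people instead of three, and these two may stand at opposite ends of the path. It would be interesting to handle this configuration just as briefly. We have not considered the separate bipartite result \cite[Theorem 1.10]{B}, and one may ask whether its proof can be shortened by similar means.

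\end{document}
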